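\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\reals{\mathbb{R}}
\def\I{{\cal I}}
\def\minimize{\mathop{\rm minimize}\limits}
\def\st{\mathop{\rm subject\ to}}
\def\ovr{\mathop{\rm over}}
\def\dom{\mathop{\rm dom}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Existence of potentials in nonlinear optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article characterizes the reference measures for which problems of nonlinear optimal transport have measurable potentials. The reference may be singular with respect to the product of its marginals. With two marginals, the Schr\"odinger system is solvable for all marginals equivalent to those of the reference if and only if the reference charges every nontrivial rectangle and dominates a measure of maximal correlation less than one. For a reversible Markov process and any number of marginals, the condition becomes the weak Poincar\'e inequality. For general multi-marginal references, existence and uniqueness of Schr\"odinger potentials is equivalent to a family of weighted Poincar\'e inequalities. Applications include infinite-dimensional Brownian motion, jump processes and the stochastic Ising model.
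\end{abstract}

\section{Introduction}

Fix a Borel probability measure $R$ on a product $S=S_0\times\cdots\times S_T$ of Polish spaces, and probability measures $\mu_t$ on $S_t$. We are concerned with the problem
\begin{equation}\label{d}\tag{D}
\begin{alignedat}{2}
&\minimize\quad & & \int_S h^*(d\lambda/dR)\,dR\quad\ovr\ \lambda\ll R\\
&\st\quad & &\lambda_t=\mu_t,\quad t=0,\ldots,T,
\end{alignedat}
\end{equation}
where $h^*$ is the conjugate of a convex normal integrand $h$ on $\reals$ and the subscript $t$ denotes the marginal on $S_t$. This is the nonlinear transport problem of Pennanen and Perkki\"o~\cite{pp19} for fixed marginals and absolutely continuous plans. It includes transport under capacity constraints and the Schr\"odinger problem of minimizing the relative entropy $H(\lambda|R)$.

Convex duality suggests that a solution $\lambda$ should have {\em potentials}, that is, measurable functions $x_t:S_t\to\reals$ such that
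\begin{equation}\label{oc}
\frac{d\lambda}{dR}(s)\in\partial h\Big(\sum_{t=0}^Tx_t(s_t),s\Big)\quad R\text{-a.e.}
\end{equation}
For the entropy, this leads to the {\em Schr\"odinger system} \cite{sch32}, which asks for measurable $f_t\ge0$ such that
\begin{equation}\label{s}\tag{S}
f_0(s_0)\cdots f_T(s_T)\,R(ds)\quad\text{has marginals }\mu_0,\ldots,\mu_T.
\end{equation}

The system has been solved, in various degrees of generality, by Fortet~\cite{for40}, Beurling~\cite{beu60}, Jamison~\cite{jam74}, Csisz\'ar~\cite{csi75}, R\"uschendorf and Thomsen \cite{rt93,rt98} and F\"ollmer and Gantert~\cite{fg97}; see also \cite{bl92,leo14,bl20,gnb22}. The general existence theorems known to us rely on transition densities or on a comparison with a product measure. Typically $R\ll R_0\otimes R_1$, while \cite{pp19} assumes $R_0\otimes\cdots\otimes R_T\ll R$. Such hypotheses exclude many jump processes and most infinite-dimensional models. They cannot simply be dropped, as the counterexamples in \cite{rt93,fg97} show.

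This paper gives necessary and sufficient conditions. When $T=1$, we prove that \eqref{s} is solvable for all $\mu_t$ equivalent to $R_t$ if and only if
\begin{enumerate}
\item[(i)] $R(A_0\times A_1)>0$ whenever $R_0(A_0)>0$ and $R_1(A_1)>0$,
\item[(ii)] some probability measure $\nu\ll R$ has maximal correlation less than one.
\end{enumerate}
There is no further assumption on $R$, and the entropy need not be finite. Thus the product measure of the classical theory, whose maximal correlation is zero, may be replaced by any measure with a spectral gap, and such a measure is needed. The result extends to Markov chains with any $T$. For a reversible Markov process, \eqref{s} is solvable for all absolutely continuous marginals exactly when the process satisfies a weak Poincar\'e inequality.

For arbitrary $T$ and $R$, we show that the solutions of all strictly feasible problems \eqref{d} have potentials if and only if the sums $\sum_tx_t$ form a closed subspace of $L^0(R)$. When $T=1$ or $R$ is Markov, we characterize this closedness completely in terms of Poincar\'e inequalities. For other references we do so under the additional requirement that potentials be unique up to constants. We have no comparable criterion without that requirement, and we do not treat \eqref{s} at infinite entropy for non-Markov references with $T\ge2$.

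The proofs bring together convex duality, ergodic theory and the factorization of operators into $L^0$. For actions of countable groups, Schmidt~\cite{sch80} related closedness of the coboundaries to strong ergodicity, and Marrakchi~\cite{mar18} related strong ergodicity to a local spectral gap. Section~\ref{sec:two} carries their ideas over to arbitrary joint laws. Section~\ref{sec:poi} uses the randomization technique of Nikishin and Maurey~\cite{mau74}. The passage to \eqref{s} rests on a compactness property of potentials, Lemma~\ref{lem:stab}, which needs neither densities nor entropy bounds.

\section{Sum spaces}\label{sec:sum}

This section reduces the existence of potentials to a property of the null sets of $R$. The spaces $L^0$ carry the topology of convergence in probability, and limits of functions are taken in this sense unless otherwise stated. We write $\sim$ for equivalence of measures. For $x\in X:=\prod_tL^0(R_t)$, let
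\[
\oplus x(s):=\sum_{t=0}^Tx_t(s_t).
\]
The range of $\oplus:X\to L^0(R)$ is the {\em sum space} $\Sigma(R)$. Its kernel $K$ contains $N:=\{c\in\reals^{1+T}\mid\sum_tc_t=0\}$. By the open mapping theorem for complete metrizable vector spaces, $\Sigma(R)$ is closed if and only if
\begin{equation}\label{open}
\oplus x^n\to0\quad\Longrightarrow\quad x^n-z^n\to0\ \text{ for some }z^n\in K.
\end{equation}
We call $R$ {\em rigid} if $\oplus x^n\to0$ implies $x_t^n-c_t^n\to0$ for some constants $c^n_t$. Equivalently, $\Sigma(R)$ is closed and $K=N$.

An integral equals $+\infty$ unless the positive part of the integrand is integrable. A {\em solution} of \eqref{d} is a minimizer with finite objective value. We call \eqref{d} {\em strictly feasible} if some $qR$ has the prescribed marginals, $\int h^*(q)dR<\infty$, and $q(s)$ is almost surely interior to $\dom h^*(\cdot,s)$. The entropy has a unique minimizer under marginal constraints as soon as it is finite somewhere on the constraint set \cite[Theorem~2.1]{csi75}. We will use the standard inequality
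\begin{equation}\label{ent}
\int g\,d\lambda\le H(\lambda|R)+\ln\int e^g\,dR
\end{equation}
and Koml\'os' theorem, by which a bounded sequence in $L^1$ has a subsequence whose Ces\`aro means converge almost everywhere to an integrable function.

\begin{lemma}\label{lem:ent}
Let $x^n\in X$ be bounded functions such that $\oplus x^n\to u$ almost everywhere and $|{\oplus x^n}|\le W$, where $\int e^{2W}dR<\infty$. The probability measure $\lambda$ proportional to $e^uR$ has finite entropy and is the unique minimizer of $H(\cdot|R)$ among the measures with the same marginals.
\end{lemma}

\begin{proof}
The entropy is finite since $|u|e^u\le e^{2W}$. Let $\lambda'$ have finite entropy and the marginals of $\lambda$. By \eqref{ent}, both measures integrate $W$, so $\int u\,d\lambda'=\int u\,d\lambda$ by dominated convergence. Hence $H(\lambda'|R)=H(\lambda'|\lambda)+H(\lambda|R)$.
\end{proof}

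In the following, $f^\infty(\cdot,s)$ is the recession function of $f(\cdot,s)$.

\begin{theorem}\label{thm:att}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma(R)$ is closed.
\item[(b)] The infimum of $\int f(x)dR$ over $X$ is attained whenever $f$ is a proper convex normal integrand on $\reals^{1+T}$ with an integrable lower bound and $\{f^\infty(\cdot,s)\le0\}=N$ for all $s$.
\item[(c)] Every solution of every strictly feasible problem \eqref{d} has potentials.
\item[(d)] If $R'\sim R$ and $\lambda\sim R$ are probability measures with $H(\lambda|R')<\infty$, then the minimizer of $H(\cdot|R')$ with the marginals of $\lambda$ equals $e^{\oplus x}R'$ for some $x\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a) and let $f$ be as in (b). By \cite[Section~8]{roc70}, $f(x,s)=\bar f(\sum_tx_t,s)$, where $\bar f(\cdot,s)$ has bounded level sets. We may assume that the infimum is finite. Take a minimizing sequence $u^n\in\Sigma(R)$ and apply Koml\'os' theorem to $\bar f(u^n)$. By convexity, the corresponding means of the $u^n$ form a minimizing sequence that is almost surely bounded. A second application, under an equivalent measure, gives an almost surely convergent minimizing sequence. Its limit lies in $\Sigma(R)$ and is optimal by Fatou's lemma. This proves (b).

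We next derive (c) from (a). Let $pR$ be a solution and $qR$ strictly feasible. Since the optimum value is finite, $h^*(p)$, $h^*(q)$ and $h^*((p+q)/2)$ are integrable. A closed convex function on the line is continuous relative to its domain, so there is a measurable $w:S\to(0,1]$ such that, almost everywhere,
\begin{align*}
|h^*(r)-h^*(q)|&\le1\quad\text{if }|r-q|\le w,\\
|h^*(r)-h^*(p)|&\le1\quad\text{if }|r-p|\le w\text{ and }r\in\dom h^*.
\end{align*}
Let $I(s)$ be the compact interval spanned by these points $r$. Between $p$ and $q$, the function $h^*$ is at most $M:=\max\{h^*(p),h^*(q)\}$ and at least $2h^*((p+q)/2)-M$. Thus $|h^*(\cdot,s)|\le\beta(s)$ on $I(s)$ for an integrable $\beta$.

The measurable selections of $I$ form a weakly compact convex set $\cal B$ in $L^1(R)$, on which
\[
L(r,x):=\int[h^*(r)-h^*(p)-(r-p){\oplus x}]\,dR
\]
is convex and weakly lower semicontinuous for each bounded $x$. The supremum over bounded $x$ is $+\infty$ unless $rR$ has the prescribed marginals, so $\min_r\sup_xL=0$. By the minimax theorem \cite{fan53}, there are bounded $x^n$ with $L(\cdot,x^n)\ge-1/n$ on $\cal B$. Put $u^n=\oplus x^n$. Choosing $r=q+w\mathop{\rm sign}u^n$ and using $\int(q-p)u^ndR=0$, we get
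\[
\int w|u^n|\,dR\le1+2\int\beta\,dR.
\]
By Koml\'os' theorem and (a), the means of a subsequence of $(u^n)$ converge almost everywhere to some $u\in\Sigma(R)$. The function
\[
\kappa(v,s):=\max_{r\in I(s)}\{(r-p(s))v-h^*(r,s)+h^*(p(s),s)\}
\]
is nonnegative, finite and convex in $v$, and $\int\kappa(u^n)dR\le1/n$ by the interchange rule \cite[Theorem~14.60]{rw98}. Fatou's lemma gives $\kappa(u)=0$. Thus $p$ minimizes $h^*(r)-ru$ over $I$, a neighborhood of $p$ relative to $\dom h^*$. By convexity the minimum is global, which is \eqref{oc}.

Statement (d) is the case $h^*(r,s)=r\ln(r\frac{dR}{dR'}(s))$, $r\ge0$, of (c). It remains to derive (a) from each of (b) and (d). Any $u$ in the closure of $\Sigma(R)$ is an almost sure limit of $\oplus x^n$ with $x^n$ bounded. Let $W=\sup_n|{\oplus x^n}|$. For
\[
f(x,s)=\Big|\sum_tx_t-u(s)\Big|\big/(1+W(s))
\]
the infimum in (b) is zero, and attainment gives $u\in\Sigma(R)$. Under (d), the same conclusion follows from Lemma~\ref{lem:ent}, applied to the probability measure $R'$ proportional to $e^{-2W}R$.
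\end{proof}

Part (c) applies, for example, to a linear cost with a capacity constraint $0\le d\lambda/dR\le\phi$, provided that some plan of finite cost satisfies both inequalities strictly.

\begin{remark}
The problem in (b) is the relaxed problem of \cite[Section~6]{pp19}, where $x(s)$ is also required to lie in the closure of $\dom f(\cdot,s)$ on a product of sets of full measure. If $R$ is rigid, the infimum is attained under this constraint too. Indeed, the proof gives a feasible minimizing sequence with $\oplus x^n\to\oplus x$. After translations by elements of $N$, a subsequence converges on a product of sets of full measure, so the constraint is preserved. The hypothesis $R_0\otimes\cdots\otimes R_T\ll R$ of \cite{pp19} implies rigidity, since a sum of independent variables can tend to zero only if each term concentrates at its median.
\end{remark}

\section{Poincar\'e inequalities}\label{sec:poi}

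By Theorem~\ref{thm:att}, $R$ is rigid exactly when the potentials in (d) always exist and are unique up to constants. Although $L^0$ is not locally convex in general, this property can be expressed by quadratic inequalities. Their dual form, (c) below, is a constraint qualification: every square integrable perturbation of the marginals, away from small sets, comes from a square integrable perturbation of the plan.

\begin{theorem}\label{thm:poi}
The following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is rigid.
\item[(b)] For every probability measure $\nu\sim R$ and $\epsilon\in(0,1)$, there are sets $B_t$ with $R_t(B_t)>1-\epsilon$ and a constant $C$ such that, for all bounded $x$,
\begin{equation}\label{poi}
\sum_{t=0}^T\inf_{c\in\reals}\int_{B_t}|x_t-c|^2dR_t\le C\int_S|{\oplus x}|^2d\nu.
\end{equation}
\item[(c)] For all such $\nu$ and $\epsilon$, there are sets $B_t$ with $R_t(B_t)>1-\epsilon$ such that, whenever $a_t\in L^2(R_t)$ have mean zero and vanish off $B_t$, there is a $b\in L^2(\nu)$ with $(b\nu)_t=a_tR_t$ for all $t$.
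\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a) and fix $\nu$ and $t$. Write $\|\cdot\|$ for the norm of $L^2(\nu)$, and put $Q=R_t\otimes R_t$ and $\Delta x(y,y')=x_t(y)-x_t(y')$. For each $\eta>0$ there is an $M$ such that
\begin{equation}\label{bp}
\|{\oplus x}\|\le10\quad\Longrightarrow\quad Q(|\Delta x|>M)\le\eta.
\end{equation}
Otherwise, dividing a counterexample for $M=n$ by $n$ would contradict rigidity.

Let $\cal D$ consist of the functions $D=\sum_i|\Delta x^i|^2$, where $(x^i)$ is a finite family of bounded elements of $X$ with $\sum_i\|{\oplus x^i}\|^2\le1$. This set is convex. Given such a family, let $x^g=\sum_ig_ix^i$ with independent standard normal $g_i$. Then $\|{\oplus x^g}\|\le10$ with probability at least $0.99$. At a point where $D>M^2$, we have $|\Delta x^g|>M$ with probability at least $0.31$. By \eqref{bp} and Fubini's theorem, $0.3\,Q(D>M^2)\le\eta$. Thus $\cal D$ is bounded in probability.

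By a theorem of Yan~\cite{yan80}, a convex subset of $L^1_+(Q)$ that contains zero and is bounded in probability is bounded in $L^1(WQ)$ for some strictly positive $W$. After scaling $W$, we get for all bounded $x$
\[
\int e\,dR_t\le\|{\oplus x}\|^2,\qquad\text{where}\quad e(y):=\int W(y,y'')|\Delta x(y,y'')|^2R_t(dy'').
\]
Choose $\delta>0$ with $Q(W<\delta)<\epsilon/4$ and let $B_t=\{y\mid R_t(W(y,\cdot)<\delta)\le1/4\}$. Then $R_t(B_t)>1-\epsilon$. For $y,y'\in B_t$, the points $y''$ at which both $W(y,y'')$ and $W(y',y'')$ are at least $\delta$ have measure at least $1/2$. Integrating the triangle inequality over these points gives
\[
|\Delta x(y,y')|^2\le4\delta^{-1}(e(y)+e(y')).
\]
Integration over $B_t\times B_t$ proves (b).

Assume (b) and let $\oplus x^n\to0$. By the symmetrization inequality, it suffices to show that $\Delta x^n\to0$ for each $t$. By truncation and passage to subsequences, we may assume that each $x^n$ is bounded and that $\oplus x^n\to0$ almost everywhere. If $\nu$ is proportional to $(1+\sup_n|{\oplus x^n}|^2)^{-1}R$, then $\|{\oplus x^n}\|\to0$. Hence $\Delta x^n\to0$ on $B_t\times B_t$, and (a) follows since $\epsilon$ is arbitrary.

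Under (b), the functional $\oplus x\mapsto\sum_t\int a_tx_tdR_t$ is well defined and $L^2(\nu)$-continuous on the sums of bounded functions, so the Riesz representation gives (c). Under (c), restrict the bounded $x$ with $\|{\oplus x}\|\le1$ to the sets $B_t$ and subtract their means there. The resulting set is weakly bounded in the Hilbert space of the $(a_t)$, hence bounded. This is (b).
\end{proof}

\begin{remark}\label{rem:three}
When $T\ge2$, it is not enough to check \eqref{poi} for $\nu=R$. Let $S_0=S_1=S_2$ be the circle with an extra point $*$, let $\theta$ be uniform on the circle and let $\alpha$ be irrational. Let $R$ be the average of the laws of
\[
(*,*,*),\quad(\theta,*,\theta),\quad(*,\theta,\theta),\quad(\theta,\theta,\theta+\alpha).
\]
Subtracting constants, we may assume $x_t(*)=0$. This increases the $L^2(R)$-norm of $\oplus x$ by at most a fixed factor. If $u_1,u_2,u_3$ are the values of $\oplus x$ at the last three points, then $u_3-u_1-u_2=x_2(\theta+\alpha)-2x_2(\theta)$. It follows that $K=N$ and that \eqref{poi} holds with $\nu=R$ and $B_t=S_t$. Now take a Rokhlin tower of height $n$ for the rotation, covering all but $1/n$ of the circle. Let $x_2^n=-x_0^n=-x_1^n$ equal $2^j$ on level $j\ge0$ and zero elsewhere. Then $\oplus x^n\to0$ but $x^n_2$ does not concentrate, so $\Sigma(R)$ is not closed.
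\end{remark}

\section{Two marginals}\label{sec:two}

Throughout this section and the next, $T=1$. Closedness can then be tested on indicator functions and with a single measure, whatever the size of $K$.

Let $V$ be the disjoint union of $S_0$ and $S_1$, with the probability measure $m=(R_0+R_1)/2$. For a function $\varphi$ on $V$ and a Borel set $A\subseteq V$, put
\[
\nabla\varphi(s):=\varphi(s_0)-\varphi(s_1),\qquad\partial A:=\{\nabla1_A\ne0\},\qquad A_t:=A\cap S_t.
\]
Up to a sign on $S_1$, we have $X=L^0(m)$ and $\oplus=\nabla$. The map $\nabla$ is weak*-continuous from $L^\infty(m)$ to $L^\infty(R)$.

The sets $J$ with $R(\partial J)=0$ form the {\em invariant} $\sigma$-algebra $\I$, and $K$ consists of the $\I$-measurable functions. We call $R$ {\em ergodic} if $\I$ is trivial. Identifying $J\in\I$ with $J_0\times J_1$, which has the same measure, we may condition both $m$ and $R$ on $\I$. A set $A$ is {\em minor} if $m(A|\I)\le1/2$. In that case
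\begin{equation}\label{minor}
m(A)\le m(A\triangle J)\quad\text{for all }J\in\I.
\end{equation}
A function $\varphi$ is {\em centered} if $\{\varphi>0\}$ and $\{\varphi<0\}$ are minor. Any function can be centered, without changing $\nabla\varphi$, by subtracting a conditional median.

We say that $R$ is {\em relatively strongly ergodic} if every sequence of minor sets with $R(\partial A^n)\to0$ has $m(A^n)\to0$. The {\em maximal correlation} $\rho(\nu)$ of a probability measure $\nu$ on $S$ is the supremum of $\int f(s_0)g(s_1)d\nu$ over $f$ and $g$ of mean zero and variance at most one under $\nu$.

\begin{theorem}\label{thm:two}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma(R)$ is closed.
\item[(b)] $R$ is relatively strongly ergodic.
\item[(c)] If $\varphi^n$ are centered and $\nabla\varphi^n\to0$, then $\varphi^n\to0$.
\item[(d)] For every $\epsilon>0$, there are $C\subseteq V$ with $m(C)>1-\epsilon$ and $c>0$ such that, for all bounded $\varphi$,
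\[
\inf_{z\in K}\int_C|\varphi-z|^2dm\le c\int_{C_0\times C_1}|\nabla\varphi|^2dR.
\]
\end{enumerate}
If $R$ is ergodic, they are also equivalent to
\begin{enumerate}
\item[(e)] $\rho(\nu)<1$ for some probability measure $\nu\ll R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A^n$ be minor with $R(\partial A^n)\to0$. Under (a), there are $z^n\in K$ with $1_{A^n}-z^n\to0$, and \eqref{minor} with $J=\{z^n>1/2\}$ gives $m(A^n)\to0$. Under (d), the same argument on $C$ gives $\limsup m(A^n)\le\epsilon$. Thus each of (a) and (d) implies (b).

Assume (b), and let $\varphi^n$ be as in (c). For $\eta>0$,
\[
\int_0^\eta R(\partial\{\varphi^n>a\})\,da\le\int\min\{|\nabla\varphi^n|,\eta\}\,dR\to0.
\]
Hence $R(\partial\{\varphi^n>a_n\})\to0$ for some $a_n\in(0,\eta)$. These level sets are minor, so $m(\varphi^n\ge\eta)\to0$. The same holds for $-\varphi^n$, which proves (c). By \eqref{open}, (c) implies (a).

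To derive (d) from (b), we use a conditional form of the maximality argument in \cite{mar18}. Let $0<\eta\le1/4$, and choose $\delta>0$ so that minor sets with $R(\partial A)\le\delta$ have $m(A)<\eta^2$. Call $J'\in\I$ bad if it contains a minor set $A$ with $R(\partial A|\I)\le\delta$ and $m(A|\I)>\eta$ on $J'$. Invariant subsets and countable disjoint unions of bad sets are bad. There is thus a largest bad set up to null sets, and its measure is less than $\eta$. Its complement $J$ satisfies
\begin{equation}\label{small}
A\subseteq J\text{ minor},\quad R(\partial A|\I)\le\delta\quad\Longrightarrow\quad m(A|\I)\le\eta.
\end{equation}
The minor sets $A\subseteq J$ with $R(\partial A|\I)\le\delta m(A|\I)$ form a family closed under countable increasing unions. Let $A$ be maximal in it up to null sets, and put $C=J\setminus A$ and $E=C_0\times C_1$. By \eqref{small}, $m(A|\I)\le\eta$, so $m(C)>1-2\eta$. We claim that
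\begin{equation}\label{iso}
R(E\cap\partial B)\ge\delta m(B)\quad\text{for all minor }B\subseteq C.
\end{equation}
If not, intersecting with an invariant set gives a nonnull minor $B\subseteq C$ with $R(E\cap\partial B|\I)\le\delta m(B|\I)$. Both $\partial B$ and $\partial(A\cup B)$ are almost surely contained in $\partial A\cup(E\cap\partial B)$, whose conditional probability is at most $\delta m(A\cup B|\I)$. By \eqref{small}, $m(B|\I)\le\eta$. Hence $A\cup B$ is minor and belongs to the family, contrary to maximality.

Cheeger's argument now applies. For bounded centered $\varphi$, we use \eqref{iso} on the level sets of $\varphi|\varphi|$ in $C$ to get
\[
\delta\int_C\varphi^2dm\le\int_E|\nabla(\varphi|\varphi|)|\,dR
\le2\Big(\int_E|\nabla\varphi|^2dR\Big)^{1/2}\Big(\int_C\varphi^2dm\Big)^{1/2}.
\]
This gives (d) with $c=4/\delta^2$.

Finally, let $R$ be ergodic. Apply (d) with $\epsilon<1/2$ and let $\nu$ be $R$ conditioned on $C_0\times C_1$. Then
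\[
\Var_{\nu_0}\varphi+\Var_{\nu_1}\varphi\le2c\int|\nabla\varphi|^2d\nu,
\]
which implies $\rho(\nu)<1$. Conversely, assume (e) and let $A^n$ be minor with $R(\partial A^n)\to0$. Then
\[
(1-\rho(\nu))\Var_{\nu_0}1_{A^n}\le\nu(\partial A^n)\to0.
\]
Every weak* limit point of $1_{A^n}$ lies in $K$, so it is a constant $a\le1/2$. Since $\nu_0\ll m$, we get $a(1-a)=0$. Thus $m(A^n)\to0$.
\end{proof}

Closedness of $\Sigma(R)$ is classical when $R\ll R_0\otimes R_1$; see \cite{bl92,rt93,fg97}. The following allows singular dominating measures.

\begin{corollary}\label{cor:hyp}
Let $R\ll Q$, where $Q$ is a probability measure such that
\[
Q(A_0\times A_1)=o\big(Q_0(A_0)+Q_1(A_1)\big)
\]
uniformly as $Q_0(A_0)+Q_1(A_1)\to0$. Then $\Sigma(R)$ is closed.
\end{corollary}

\begin{proof}
Otherwise there are minor sets with $R(\partial A^n)\to0$ whose indicators converge weak* to a nonzero $\psi\in K$ with $0\le\psi\le1/2$. Choose $\eta>0$ so that $J=\{\psi\ge\eta\}$ has $m(J)>0$. Let $m'=Q_0+Q_1$. After removing an $m$-null set from $J$, we have $m'\ll m$ on $J$, so $m'(B\cap A^n)\to\int_B\psi\,dm'$ for all $B\subseteq J$.

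For any $k$, we can therefore choose $n_1,\ldots,n_k$ successively so that the sets $A^{n_i}$ cut $J$ into cells of $m'$-measure at most $2(1-\eta/2)^k$, while $\sum_iR(\partial A^{n_i})\le m(J)/2$. Let $D_k$ be the union of $B_0\times B_1$ over the cells $B$. Then $R(D_k)\ge m(J)/2$ but $Q(D_k)\to0$, which contradicts $R\ll Q$.
\end{proof}

The hypothesis holds for product measures. By H\"older's inequality, it also holds if the transition operator of $Q$ is bounded from $L^2$ to $L^q$ for some $q>2$, as it is for hypercontractive semigroups.

\section{Schr\"odinger system}\label{sec:sch}

A nonnegative matrix can be scaled to given row and column sums if some matrix with the same zero pattern has those sums \cite{men68}. This section determines the measures for which the same principle holds. When $\mu_t\sim R_t$, the functions in \eqref{s} must be almost surely positive, so a solution is a measure $\pi=e^{\nabla\varphi}R$ with marginals $\mu_t$.

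\begin{lemma}\label{lem:stab}
Let $R$ be relatively strongly ergodic, and let $\lambda\sim R$ and $\pi^n=e^{\nabla\varphi^n}R$ be probability measures with $\pi^n_t\to\lambda_t$ in total variation. Then $\pi^n$ converges in total variation to a measure of the form $e^{\nabla\varphi}R$.
\end{lemma}

\begin{proof}
We may assume that the $\varphi^n$ are centered. We first show that they are bounded in probability. If not, then along a subsequence $m(|\varphi^n|\ge M_n)\ge\epsilon>0$ with $M_n\to\infty$. Let $\psi^n$ be the pointwise projection of $\varphi^n/M_n$ onto $[-1,1]$. These functions are centered and $(\nabla\psi^n)^\pm\le(\nabla\varphi^n)^\pm/M_n$. Since $v^+\le e^v$ and $v^-e^v\le1$,
\[
\int(\nabla\psi^n)^+dR\le1/M_n,\qquad\int\nabla\psi^n\,d\pi^n\ge-1/M_n.
\]
Pass to a subsequence with a weak* limit $\psi$. The first inequality gives $\nabla\psi\le0$. The second integral depends only on the marginals of $\pi^n$, so $\int\nabla\psi\,d\lambda\ge0$. As $\lambda\sim R$, we get $\nabla\psi=0$. Therefore
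\[
\int|\nabla\psi^n|\,dR=2\int(\nabla\psi^n)^+dR-\int\nabla\psi^n\,dR\to0.
\]
By Theorem~\ref{thm:two}(c), $\psi^n\to0$. This contradicts $m(|\psi^n|=1)\ge\epsilon$.

Next, put $\chi=\varphi^n-\varphi^l$. Then
\begin{equation}\label{mono}
\int\nabla(\tanh\chi)\,(e^{\nabla\varphi^n}-e^{\nabla\varphi^l})\,dR\le\|\pi^n_0-\pi^l_0\|+\|\pi^n_1-\pi^l_1\|,
\end{equation}
where the norms are total variations. The integrand is nonnegative. Where $|\varphi^n|$ and $|\varphi^l|$ are at most $M$ at both $s_0$ and $s_1$, it is at least $c_M|\nabla\chi|^2$ for some $c_M>0$. By the first part, $(\nabla\varphi^n)$ is thus Cauchy in $L^0(R)$. By Theorem~\ref{thm:two}, its limit has the form $\nabla\varphi$. Finally,
\[
\pi^n(\nabla\varphi^n>2M)\le\pi^n_0(|\varphi^n|>M)+\pi^n_1(|\varphi^n|>M).
\]
The marginal densities converge in $L^1$, so the right side tends to zero uniformly in $n$ as $M\to\infty$. The densities $e^{\nabla\varphi^n}$ are therefore uniformly integrable and converge in $L^1(R)$.
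\end{proof}

\begin{theorem}\label{thm:sch}
The system \eqref{s} is solvable for the marginals of every probability measure $\lambda\sim R$ if and only if $R$ is relatively strongly ergodic. In that case, the solution $\pi$ is unique and depends continuously on such marginals in total variation. Otherwise, solvability fails for some $\lambda$ of finite entropy.
\end{theorem}

\begin{proof}
Assume relative strong ergodicity. Project $d\lambda/dR$ onto $[1/n,n]$ and normalize. This gives measures $\lambda^n\sim R$ of finite entropy that converge to $\lambda$ in total variation. By Theorems~\ref{thm:att} and \ref{thm:two}, \eqref{s} is solvable for the marginals of $\lambda^n$. Lemma~\ref{lem:stab} gives existence and continuity, and \eqref{mono} gives uniqueness.

Conversely, suppose that there are minor sets with $m(A^n)\ge\epsilon>0$ and $R(\partial A^n)\le e^{-3n}$ for $n\ge1$. The function $W=\sum_n1_{\partial A^n}$ has $R(W\ge j)\le2e^{-3j}$, so $e^{2W}$ is integrable. For $\theta\in\{0,1\}^{\mathbb N}$, let
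\[
u_\theta:=\sum_n\theta_n\nabla1_{A^n}.
\]
The partial sums are bounded by $W$, and $\theta\mapsto u_\theta$ is continuous into $L^0(R)$.

We claim that some $u_\theta$ is not in $\Sigma(R)$. Otherwise $u_\theta=\nabla\Phi(\theta)$ for a unique $\Phi(\theta)$ in the Polish group $L^0(m)/K$. A continuous injection between Polish spaces has a Borel inverse, so $\Phi$ is Borel. Its restriction to some dense $G_\delta$ set $G$ is then continuous \cite[15.2 and 8.38]{kec95}. Let $\theta^n$ denote $\theta$ with the $n$th coordinate changed. By Baire's theorem, there is a $\theta\in G$ with $\theta^n\in G$ for all $n$. Hence $\pm1_{A^n}=\Phi(\theta^n)-\Phi(\theta)\to0$ modulo $K$, which contradicts \eqref{minor}.

Fix $u_\theta\notin\Sigma(R)$ and let $\lambda$ be proportional to $e^{u_\theta}R$. By Lemma~\ref{lem:ent}, it has finite entropy and is the unique entropy minimizer for its marginals. Suppose that $\pi=e^vR$ with $v=\nabla\varphi$ has the same marginals. We use the truncation argument of \cite{fg97}. Let $v_M=\nabla\varphi_M$, where $\varphi_M$ is the projection of $\varphi$ onto $[-M,M]$. Then $-v^-\le v_M\le v^+$ and $\int v_Md\pi=\int v_Md\lambda$. Moreover, $v^-$ is $\pi$-integrable, and $v^+$ is $\lambda$-integrable by \eqref{ent}. Fatou's lemma and \eqref{ent} give
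\[
H(\pi|R)=\int v\,d\pi\le\int v\,d\lambda\le H(\lambda|R).
\]
Thus $\pi=\lambda$ and $u_\theta\in\Sigma(R)$, a contradiction.
\end{proof}

The last display also shows that the solution of \eqref{s} minimizes the entropy whenever the minimum is finite. We can now prove the criterion announced in the introduction.

\begin{theorem}\label{thm:main}
The system \eqref{s} is solvable for all $\mu_0\sim R_0$ and $\mu_1\sim R_1$ if and only if
\begin{enumerate}
\item[(i)] $R(A_0\times A_1)>0$ whenever $R_0(A_0)>0$ and $R_1(A_1)>0$,
\item[(ii)] $\rho(\nu)<1$ for some probability measure $\nu\ll R$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) fails for $A_0\times A_1$, marginals with $\mu_t(A_t)>1/2$ have no coupling absolutely continuous with respect to $R$. We may thus assume (i), which implies that $R$ is ergodic. By Theorems~\ref{thm:two} and \ref{thm:sch}, it remains to show that any $\mu_t\sim R_t$ are the marginals of some $\lambda\sim R$.

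The density $\min_t\frac{d\mu_t}{dR_t}(s_t)$ is strictly positive and defines a measure whose marginals are at most $\mu_t$. By monotone convergence, it lies below a density $p$ that is maximal with this property. The defects $\mu_t-(pR)_t=a_tR_t$ have equal mass. If this mass were positive, $\min_ta_t(s_t)$ would be nonzero by (i) and could be added to $p$. Hence $\lambda=pR$ has the required marginals.
\end{proof}

If $R_0\otimes R_1\ll R$, both conditions hold, with $\nu=R_0\otimes R_1$. If $R$ is dominated as in Corollary~\ref{cor:hyp}, then (i) implies (ii). Section~\ref{ssec:jump} shows that this implication fails in general.

\section{Applications}

This section returns to arbitrary $T\ge1$ and evaluates the criteria for some standard reference measures.

\subsection{Markov chains}

Assume that $(s_t)$ is a Markov chain under $R$, and let $R^t$ be the law of $(s_{t-1},s_t)$.

\begin{theorem}\label{thm:mar}
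The following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma(R)$ is closed.
\item[(b)] Each $R^t$ is relatively strongly ergodic.
\item[(c)] The system \eqref{s} is solvable for the marginals of every probability measure $\lambda\sim R$.
\end{enumerate}
The system is solvable for all $\mu_t\sim R_t$ if and only if each $R^t$ satisfies (i) and (ii).
\end{theorem}

\begin{proof}
Assume (b) and let $\oplus x^n\to0$. Resampling $s_T$ given the past and using the symmetrization inequality, we get $x_T^n(s_T)-g^n(s_{T-1})\to0$, where $g^n$ is a conditional median of $x^n_T$. By \eqref{open} for $R^T$, we may subtract elements of $K$ so that $x^n_T\to0$. Induction on $T$ gives \eqref{open} for $R$.

Assume (a). A function $u$ in the closure of $\Sigma(R^t)$ then equals $\oplus x$ for some $x\in X$. Given $(s_{t-1},s_t)$, the variables $\sum_{r<t-1}x_r$ and $\sum_{r>t}x_r$ are independent and have a constant sum, so each is constant. By the Markov property, the first is a function of $s_{t-1}$ and the second of $s_t$. Thus $u\in\Sigma(R^t)$, and (b) follows.

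If $\pi^t$ solves the system for $R^t$ and $(\mu_{t-1},\mu_t)$ for each $t$, the Markov chain with these two-time marginals has density
\begin{equation}\label{glue}
\prod_{t=1}^T\frac{d\pi^t}{dR^t}\Big/\prod_{t=1}^{T-1}\frac{d\mu_t}{dR_t}
\end{equation}
with respect to $R$, where $0/0:=0$. It therefore solves \eqref{s}. Conversely, by the Markov property, the two-time marginals of a solution of \eqref{s} solve the systems for $R^t$. Every probability measure equivalent to $R^t$ extends to one equivalent to $R$, so the remaining claims follow from Theorems~\ref{thm:sch} and \ref{thm:main}.
\end{proof}

\subsection{Reversible processes}

Let $(P_\tau)$ be a strongly continuous symmetric Markov semigroup on $L^2(\gamma)$, where $\gamma$ is a probability measure on a Polish space. Let $R$ be the law of the stationary process at times $\tau_0<\cdots<\tau_T$. The Dirichlet form $\cal E$ satisfies a {\em weak Poincar\'e inequality} if for every $\epsilon>0$ there is a $C$ such that
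\[
\Var_\gamma f\le C\,{\cal E}(f,f)+\epsilon\|f\|_\infty^2
\]
for all bounded $f$ in its domain. By R\"ockner and Wang~\cite{rw01}, this is equivalent to
\begin{equation}\label{wp}
\lim_{\tau\to\infty}\sup_{|f|\le1}\Var_\gamma(P_\tau f)=0.
\end{equation}

\begin{theorem}\label{thm:rev}
If the weak Poincar\'e inequality holds, then \eqref{s} is solvable for all $\mu_t\ll\gamma$. Otherwise, it has no solution for some $\mu_t\sim\gamma$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:mar} and \eqref{glue}, we may take $T=1$. Put $\sigma=\tau_1-\tau_0$.

If \eqref{s} is solvable for all $\mu_t\sim\gamma$, then $R$ is rigid by Theorems~\ref{thm:two} and \ref{thm:main}. Let $|f_n|\le1$ and $g_n=P_nf_n$. By the spectral theorem,
\[
\int|g_n(s_0)-g_n(s_1)|^2dR\le2\sup_{a\ge0}e^{-2na}(1-e^{-\sigma a})\to0.
\]
Since $|g_n|\le1$, rigidity gives $\Var_\gamma g_n\to0$. This proves \eqref{wp}.

Assume \eqref{wp}. We first show that, for each $\epsilon>0$,
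\begin{equation}\label{upi}
\inf\{R(A\times B)\mid\gamma(A)\ge\epsilon,\ \gamma(B)\ge\epsilon\}>0.
\end{equation}
This is Kusuoka's uniform positivity property, whose relation to weak spectral gaps was studied by Aida~\cite{aid98} and Hino~\cite{hin00}. Suppose that $R(A_n\times B_n)\to0$ for such sets. The functions $F_n(z)=\langle1_{A_n},P_z1_{B_n}\rangle$ are holomorphic and bounded by one on the right half-plane. For $0<\tau\le\sigma$ and $w=1_{A_n}P_\tau1_{B_n}$, positivity and symmetry give
\[
F_n(\sigma)\ge\langle w,P_{\sigma-\tau}w\rangle=\|P_{(\sigma-\tau)/2}w\|_2^2\ge F_n(\tau)^2.
\]
Hence $F_n\to0$ on $(0,\sigma]$, and then everywhere by Vitali's theorem. But \eqref{wp} gives a $\tau$ with $F_n(\tau)\ge\epsilon^2/2$ for all $n$. This contradiction proves \eqref{upi}.

Let $C_t=\{d\mu_t/d\gamma>0\}$ and let $R'$ be $R$ conditioned on $C_0\times C_1$. By \eqref{upi}, $R'$ satisfies (i) and $R'_t\sim\mu_t$. If $R'$ were not relatively strongly ergodic, there would be sets $A^n_t\subseteq C_t$ with $\gamma(A_0^n)$ and $\gamma(C_1\setminus A^n_1)$ bounded away from zero and $R(A_0^n\times(C_1\setminus A_1^n))\to0$. This contradicts \eqref{upi}. Theorems~\ref{thm:two} and \ref{thm:main} thus solve the system for $R'$, and we extend $f_t$ by zero off $C_t$.
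\end{proof}

Factorization results for Markov references under irreducibility or regeneration assumptions are given in \cite{leo14,bl20}. Theorem~\ref{thm:rev} applies even when the transition laws from distinct points are mutually singular.

\subsection{Gaussian measures}

Consider infinite-dimensional Brownian motion, the model of \cite{fg97}. Thus $T=1$, $S_t=\reals^{\mathbb N}$ and $s_1-s_0$ is a sequence of independent standard normal variables, independent of $s_0$. Assume that $s_0$ has independent centered normal coordinates with variances $\sigma_i^2>0$. After a scaling of coordinates, $R$ is a two-time law of independent stationary Ornstein--Uhlenbeck processes with rates $a_i=\frac12\ln(1+\sigma_i^{-2})$. If $\inf a_i>0$ there is a spectral gap. Otherwise the signs of the coordinates violate \eqref{wp}. Hence \eqref{s} is solvable for all $\mu_t\ll R_t$ if and only if
\[
\sup_i\sigma_i<\infty.
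\]
In comparison, Kakutani's theorem shows that $R$ and $R_0\otimes R_1$ are mutually singular unless $\sum_i\sigma_i^2<\infty$.

The following needs no Markov property.

\begin{corollary}
Let $s_0,\ldots,s_T$ be jointly Gaussian centered sequences, and let $H_t$ be the closed span of the coordinates of $s_t$ in $L^2(R)$. Then $R$ is rigid if and only if there is a $C$ such that $\sum_t\|x_t\|_2^2\le C\|{\oplus x}\|_2^2$ for all $x_t\in H_t$.
\end{corollary}

\begin{proof}
If the inequality fails, there are $x_t^n\in H_t$ with $\sum_t\|x_t^n\|_2^2=1$ and $\oplus x^n\to0$. These Gaussian variables cannot all concentrate. If it holds, $H_t$ makes a positive angle with $\sum_{r\ne t}H_r$. The cosine of this angle is the maximal correlation between $s_t$ and $(s_r)_{r\ne t}$; see \cite{kr60}. The law of this pair is thus ergodic, and it is rigid by Theorem~\ref{thm:two}. As $t$ is arbitrary, $R$ is rigid.
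\end{proof}

\subsection{Jump processes}\label{ssec:jump}

Consider a symmetric L\'evy process on the circle $\reals/\mathbb Z$ with characteristic exponent $\Psi$, started from the uniform distribution. The characters are bounded eigenfunctions, so \eqref{wp} holds exactly when $\inf_{k\ne0}\Psi(k)>0$.

For the compound Poisson process with jumps $\pm\alpha$, where $\alpha$ is irrational, the infimum is zero. Condition (i) holds by ergodicity of the rotation, and yet \eqref{s} has no solution for some marginals of finite entropy. If instead the jumps have unit rate and the law of $\sum_{j\ge1}\pm3^{-j}$ with independent fair signs, then
\[
\Psi(k)=1-\prod_{j\ge1}\cos(2\pi k3^{-j})\ge1/2\quad\text{for }k\ne0,
\]
since one of the factors equals $-1/2$. The system is then solvable for all absolutely continuous marginals.

More generally, let a countable group act on $(S_0,\gamma)$ preserving $\gamma$, and let the process jump at unit rate according to a symmetric law whose support generates the group. Its two-time laws are equivalent to a mixture, with positive weights, of the laws of $(y,gy)$ over all group elements $g$. Thus \eqref{s} is solvable for all $\mu_t\ll\gamma$ exactly when the action is strongly ergodic in the sense of \cite{sch80}. By \cite{cw80,sch81}, this holds for every ergodic action if and only if the group has Kazhdan's property (T).

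\subsection{Lattice systems}

For spatially homogeneous models, the auxiliary measure in (ii) may be taken to be $R$ itself.

\begin{corollary}
Let $T=1$ and $S_t=Y_t^{\mathbb Z^d}$, and let $R$ be invariant and mixing under the lattice shifts. Then $R$ is rigid if and only if $\rho(R)<1$.
\end{corollary}

\begin{proof}
If $\rho(R)<1$, then $R$ is ergodic and Theorem~\ref{thm:two} applies. If $\rho(R)=1$, there are bounded $f(s_0)$ and $g(s_1)$ with mean zero, variance one and correlation arbitrarily close to one. By mixing, any number of translates of $(f,g)$ can be chosen so that their joint law is arbitrarily close to that of independent copies. The central limit theorem then gives normalized sums $\varphi^n$ such that $\nabla\varphi^n\to0$ while $\varphi^n(s_0)$ converges in law to a standard normal variable. Thus $R$ is not rigid.
\end{proof}

Consider the heat-bath dynamics of the Ising model on $\mathbb Z^2$ with zero field and inverse temperature $\beta\le\beta_c$, started from the unique Gibbs measure. By the graphical construction, the two-time laws are mixing under the shifts. Their maximal correlation is less than one exactly when the generator has a spectral gap. There is a gap for $\beta<\beta_c$; see \cite{mos94}. At $\beta_c$ there is none, because the susceptibility is infinite while the Dirichlet form of the total spin in a box is bounded by a multiple of its volume. The Schr\"odinger system is therefore solvable for all absolutely continuous marginals at every $\beta<\beta_c$, and it loses this property at the critical point.

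\end{document}
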